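\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gr}{\mathbf G_{m,n}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\n}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}

\begin{document}
\title{Mean curvature flow beyond convex Gauss image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean curvature flow of complete submanifolds of Euclidean space in
higher codimension. We find the critical radius $R_*\approx1.29$ up to which
geodesic balls of the Grassmannian confine the Gauss image. It exceeds the
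convexity radius $\frac{\sqrt2}4\pi$. Below $R_*$ we prove long time existence
with no curvature assumption, and we show that singularities can form for radii
less than $\frac\pi2$. We also prove that every area non-increasing entire graph
flows as a graph for all time, and that this fails as soon as areas may be
expanded by any factor greater than one.
\end{abstract}
\maketitle

\section{Introduction}

The theory of Ecker and Huisken \cite{EH1}, \cite{EH2} for graphical
hypersurfaces moving by mean curvature has two main features.

1. If the Gauss image of a complete hypersurface lies in a ball of radius less
than $\frac\pi2$, it stays there, the flow exists for all time, and the
curvature decays.

2. Every locally Lipschitz entire graph flows as a graph for all time, whatever
its behavior at infinity.

We ask how far these features extend to an $m$-submanifold of $\R^{m+n}$, where
$m,n\ge2$. The flow is
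\begin{equation}\label{mcf}
\partial_tF=H,\qquad F(\cdot,0)=F_0 .
\end{equation}
For the graph of $f:\R^m\to\R^n$ it is equivalent, up to tangential
diffeomorphisms, to
\begin{equation}\label{gmcf}
\partial_tf=g^{ij}\partial_i\partial_jf,\qquad
g_{ij}=\delta_{ij}+\langle\partial_if,\partial_jf\rangle .
\end{equation}
Write the singular values of $Df$ as $\la_i=\tan\theta_i$. The $\theta_i$ are
the Jordan angles between the tangent plane and $P_0=\R^m\times\{0\}$, and the
distance of these planes in the Grassmannian $\Gr$ is
$\rho=(\sum\theta_i^2)^{1/2}$.

Xin \cite[Theorem 1.2]{X} proved long time existence for complete submanifolds
with bounded curvature whose Gauss image lies in a ball of radius
$R_0<\frac{\sqrt2}{12}\pi$. (The space-like theorem of that paper has since been
extended by Lambert and Lotay \cite{LL}, and we do not discuss it.) Xin and Yang
\cite{XY2} obtained the confinable property and interior curvature estimates up
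to $\frac{\sqrt2}4\pi\approx1.11$, the convexity radius of $\Gr$.

The open ball of that radius lies in the convex set of Jost and Xin \cite{JX},
given by the area decreasing condition $\la_i\la_j<1$ for $i\ne j$. For compact
graphs this condition was treated by Tsui and Wang \cite{TW}, following
\cite{W1}. For entire graphs with bounded geometry, long time existence was
proved by Lubbe \cite{Lu} for contractions, and by Savas-Halilaj and Smoczyk
\cite{SS} for uniformly area decreasing maps in codimension two. Wan \cite{Wan}
proved an interior gradient estimate for area decreasing flows in any
codimension. All these results stay within a convex subset of $\Gr$. More is
known for Lagrangian submanifolds \cite{CCY}, \cite{LW}. For minimal
submanifolds, Jost, Xin and Yang \cite{JXY} went beyond convexity by using the
symmetry of the second fundamental form $B$, and we use that idea here.

The contents are arranged as follows.

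\tableofcontents

Put $\psi(s)=s\cot s$. For $0\le\beta\le\alpha<\frac\pi2$, $\alpha>0$, define
\begin{equation}\label{Rstar}
\begin{gathered}
\Gamma(\alpha,\beta)=-\psi(\alpha+\beta)
\left(\frac1{\psi(\alpha-\beta)}+\frac{2\alpha^2}{\alpha^2+\beta^2}\right),\\
R_*=\inf\left\{\sqrt{\alpha^2+\beta^2}:\ \Gamma(\alpha,\beta)\ge1\right\}.
\end{gathered}
\end{equation}
We will check that $\frac25\pi<R_*<1.3$. Numerically, $R_*\approx1.29$. Our main
theorems are the following.

\begin{thm}\label{T1}
Let $F_0:M\to\R^{m+n}$ be a complete connected $m$-submanifold whose Gauss image
lies in a closed geodesic ball of radius $R_0<R_*$. Then \eqref{mcf} has a smooth
solution for all $t\ge0$. Its Gauss image stays in the same ball, and
$|B|^2\le C(m,n,R_0)/t$.

For every $R_0\in(R_*,\frac\pi2)$ there is a smooth entire graph, affine outside
a compact set when $m=2$, whose Gauss image lies in a closed ball of radius $R_0$
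and leaves it immediately under the flow.
\end{thm}

\begin{thm}\label{T2}
Let $f_0:\R^m\to\R^n$ be a $C^1$ map with $\la_i\la_j\le1$ for $i\ne j$. Then
\eqref{gmcf} has a solution with initial value $f_0$ which is continuous on
$\R^m\times[0,\infty)$, is smooth for $t>0$, and satisfies $\la_i\la_j\le1$ for
$i\neq j$. If $f_0$ is smooth, so is the solution up to $t=0$. If $Df_0$ is
bounded, then $Df$ is bounded and $|B|^2\le C/t$.
\end{thm}

\begin{rem}
Theorem \ref{T2} needs no growth, slope, curvature or uniformity assumption. Its
ingredients are close to those of \cite{EH2}, \cite{TW}, \cite{TTW}, \cite{Wan}.
The next theorem shows that its constant $1$ is optimal.
\end{rem}

\begin{thm}\label{T3}
For every $\Lambda>1$ there is a smooth map $f_0:\R^m\to\R^n$, with bounded
derivatives of every positive order and with $\la_i\la_j\le\Lambda$ for $i\ne j$,
whose graph acquires a vertical tangent vector in finite time under \eqref{mcf}.
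For $m=n=2$, $f_0$ is a diffeomorphism with constant Jacobian $\Lambda$ which is
linear outside a compact set.
\end{thm}

Here the flow is the solution with bounded curvature. By Chen and Yin \cite{CY},
two solutions of \eqref{mcf} with bounded curvature and the same complete initial
immersion coincide.

In view of the hypersurface case, one might hope for long time existence whenever
$R_0<\frac\pi2$. The singular cone of Lawson and Osserman \cite{LO} does not
exclude this, since it has $\rho\approx1.83$. The hope is nevertheless false.

\begin{thm}\label{T4}
Let $m\ge2$ and $n\ge3$. There is a smooth entire graph with bounded curvature,
whose Gauss image lies in a geodesic ball of radius $R_0<\frac\pi2$, and whose
curvature blows up in finite time under \eqref{mcf}.
\end{thm}

\begin{rem}
Two questions remain open. The radius $R_*$ is sharp for the confinable property,
but for long time existence we only place the critical radius in
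$[R_*,\frac\pi2)$ when $n\ge3$. In Theorem \ref{T3} the submanifold stays smooth
after it ceases to be a graph, and we do not decide whether the curvature can
blow up when $\Lambda$ is close to $1$.
\end{rem}

Theorems \ref{T1} and \ref{T2} have a common proof. In each case we find a
function of the Gauss map which is a strict subsolution of the heat equation,
although it need not be strictly convex. For Theorem \ref{T3} we twist a linear
map many times along two nested annuli. Each annulus then moves like a product of
two circles, and the two circles in the base collapse to different points at
nearly the same time. For Theorem \ref{T4} we perturb a nearly cylindrical graph
in two extra directions so that a neck forms.

Throughout, $\cL=\partial_t-\Delta$ denotes the heat operator along \eqref{mcf}.
The coordinate functions of $F$ are annihilated by $\cL$.

\section{The Gauss image under the flow}

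In this section and the next we assume $m=n$. This is no restriction. We may add
variables on which $f$ does not depend, or components which vanish. This only
adds zero singular values, and the solutions constructed in \S3.2 keep this form.

\subsection{Evolution equations}

For a plane which is a graph over $P_0$, choose orthonormal bases $\{\ep_i\}$ of
$P_0$ and $\{\ep_{m+i}\}$ of $P_0^\perp$ such that
$$e_i=\cos\theta_i\,\ep_i+\sin\theta_i\,\ep_{m+i},\qquad
\nu_i=-\sin\theta_i\,\ep_i+\cos\theta_i\,\ep_{m+i}$$
span the plane and its orthogonal complement. Put
$h_{ijk}=\langle B_{e_je_k},\nu_i\rangle$, which is symmetric in $j,k$. The Gauss
map $\gamma$ sends $e_k$ to the matrix $(h_{ijk})_{i,j}$. By \cite{W2}, $\gamma$
satisfies the harmonic map heat equation. Hence, for a smooth function $u$ on
$\Gr$,
\begin{equation}\label{Q}
\cL(u\circ\gamma)=-Q_u,\qquad
Q_u=\sum_k\operatorname{Hess}u\,(\gamma_*e_k,\gamma_*e_k).
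\end{equation}
We write $u$ for $u\circ\gamma$, and also regard $u$ as a function of $Df$.

Suppose that $u=U(\theta_1,\dots,\theta_m)$, where $U$ is smooth, symmetric, and
even in each variable. With $U_i=\partial U/\partial\theta_i$, put
\begin{gather*}
a_{ij}=(U_i-U_j)\cot(\theta_i-\theta_j),\qquad
b_{ij}=(U_i+U_j)\cot(\theta_i+\theta_j),\\
E_{ij}(s,t)=\tfrac12a_{ij}(s+t)^2+\tfrac12b_{ij}(s-t)^2,
\end{gather*}
extended by continuity. Hessian formulas of the following kind go back to
\cite{JX}, \cite{XY1}.

\begin{lem}\label{hess}
We have $Q_u=\sum_kI_k+\sum_{i<j<k}J_{ijk}$, where
\begin{align*}
I_k&=\sum_{i,j}U_{ij}p_ip_j+\sum_{i\ne k}E_{ik}(p_i,q_i),
&&p_i=h_{iik},\quad q_i=h_{kii},\\
J_{ijk}&=E_{ij}(x_i,x_j)+E_{jk}(x_j,x_k)+E_{ik}(x_i,x_k),
&&(x_i,x_j,x_k)=(h_{ijk},h_{jik},h_{kij}).
\end{align*}
Moreover $\n_{e_k}u=\sum_iU_ip_i$.
\end{lem}

\begin{proof}
By continuity we may assume that the angles are positive and distinct. Along the
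geodesic with velocity $X$ the frames move by $e_j'=\sum_iX_{ij}\nu_i$ and
$\nu_i'=-\sum_jX_{ij}e_j$. Let $S$ be the reflection in $P_0$. The matrix
$T_{ij}=\langle Se_i,e_j\rangle$ has eigenvalues $c_i=\cos2\theta_i$. With
$s_i=\sin2\theta_i$, we have at the initial point
$$T_{ij}'=-s_iX_{ij}-s_jX_{ji},\qquad T_{ii}''=-2\sum_j(c_i+c_j)X_{ji}^2 .$$
The perturbation formulas $c_i'=T_{ii}'$ and
$c_i''=T_{ii}''+2\sum_{j\ne i}(T_{ij}')^2/(c_i-c_j)$ give $\theta_i'=X_{ii}$ and
\begin{align*}
\theta_i''&=\sum_{j\ne i}\frac{s_i(X_{ij}^2+X_{ji}^2)+2s_jX_{ij}X_{ji}}{c_j-c_i}\\
&=\frac12\sum_{j\ne i}\left[\cot(\theta_i-\theta_j)(X_{ij}+X_{ji})^2
+\cot(\theta_i+\theta_j)(X_{ij}-X_{ji})^2\right].
\end{align*}
Therefore
$\operatorname{Hess}u(X,X)=\sum U_{ij}X_{ii}X_{jj}+\sum_{i<j}E_{ij}(X_{ij},X_{ji})$.
Now put $X_{ij}=h_{ijk}$, sum over $k$, and group the terms.
\end{proof}

The same grouping gives
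\begin{equation}\label{B2}
|B|^2=\sum_k\Big(p_k^2+\sum_{i\ne k}(2p_i^2+q_i^2)\Big)
+2\sum_{i<j<k}(x_i^2+x_j^2+x_k^2).
\end{equation}

\subsection{Area non-increasing planes}

Let $v=\sqrt{\det g}=\prod\sec\theta_i$. On the area decreasing set, where
$\theta_i+\theta_j<\frac\pi2$ for $i\ne j$, let
$$u_0=-\sum_{i<j}\log\big[\cos(\theta_i+\theta_j)\cos(\theta_i-\theta_j)\big].$$
This function is due to Tsai, Tsui and Wang \cite{TTW}. It is smooth, since the
product of the brackets is a symmetric polynomial in the $\cos2\theta_i$. Its
sublevel sets are compact.

\begin{pro}\label{area}
On the area decreasing set $Q_{u_0}\ge0$. If $\la_i\la_j\le1$ for all $i\ne j$,
then
\begin{equation}\label{logv}
Q_{\log v}\ge\tfrac14|B|^2+\tfrac1m|\n\log v|^2 .
\end{equation}
\end{pro}

\begin{proof}
As a function of the angles, $u_0$ is convex, symmetric and even. So
$(U_{ij})\ge0$, $a_{ij}\ge0$ and $b_{ij}\ge0$, which proves the first claim.

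For $\log v$ we have $U_i=\la_i$, $U_{ij}=(1+\la_i^2)\delta_{ij}$ and
$E_{ij}(s,t)=s^2+t^2+2\la_i\la_jst$. Thus $Q_{\log v}$ is the sum of $|B|^2$, of
$\sum_{i,k}\la_i^2h_{iik}^2\ge\frac1m|\n\log v|^2$, and of cross terms. Each cross
term in $I_k$ is at least $-\frac1{\sqrt2}(2p_i^2+q_i^2)$. In $J_{ijk}$ one of the
three products, say $x_jx_k$, is nonnegative. So the cross terms there add up to
at least
$$-2|x_i|(|x_j|+|x_k|)\ge-\sqrt2\,(x_i^2+x_j^2+x_k^2).$$
By \eqref{B2}, the total of the cross terms is at least $-\frac1{\sqrt2}|B|^2$.
\end{proof}

\subsection{Geodesic balls}

Now let $u=\frac12\rho^2$, which is smooth on the set of graphs over $P_0$. Then
$$U_i=\theta_i,\qquad U_{ij}=\delta_{ij},\qquad
a_{ij}=\psi(\theta_i-\theta_j),\qquad b_{ij}=\psi(\theta_i+\theta_j).$$
The expansion $1-\psi(s)=\sum_{k\ge1}2s^2/(k^2\pi^2-s^2)$ shows that $\psi$
decreases and $(1-\psi(s))/s^2$ increases on $(0,\pi)$. Since $\psi(1.84)>-0.51$,
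\begin{equation}\label{chord}
\psi(s)\ge1-cs^2\quad\text{for }|s|\le1.84,\qquad c=0.45 .
\end{equation}

\begin{lem}\label{num}
$\frac25\pi<R_*<1.3$.
\end{lem}

\begin{proof}
The upper bound follows from $\Gamma(0.919,0.919)=-2\psi(1.838)>1$. For the lower
bound let $\alpha^2+\beta^2\le1.58$, and note that $(\frac25\pi)^2<1.58$. Put
$s=\alpha+\beta$ and $d=\alpha-\beta$, so that $s^2+d^2\le3.16$. If
$s\le\frac\pi2$, then $\Gamma\le0$. Otherwise $d<0.84$ and
$$\frac{2\alpha^2}{\alpha^2+\beta^2}=1+\frac{2sd}{s^2+d^2}
\le1+\min\Big\{1,\frac{4d}\pi\Big\}.$$
If $d\le0.45$, then $s<1.778$ and $\Gamma\le0.374\,(1.074+1.573)<1$. If
$d\ge0.45$, then $s<1.72$ and $\Gamma\le0.26\,(1.33+2)<1$.
\end{proof}

\begin{pro}\label{ball}
For $R_0<R_*$ there are $C,\delta>0$ such that $\phi=e^{C\rho^2/2}$ satisfies
$Q_\phi\ge\delta|B|^2$ on $\{\rho\le R_0\}$.
\end{pro}

\begin{proof}
We have $Q_\phi=C\phi\,(Q_u+C|\n u|^2)$. By compactness it suffices to show that
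$Q_u>0$ whenever $\rho<R_*$, $B\ne0$ and $\n u=0$. At $\rho=0$ we have
$Q_u=|B|^2$, so let $\rho>0$. Note that $\rho^2<1.69$ and
$\theta_i+\theta_j<1.84$.

Consider first $J_{ijk}$. Let $r$ run over $i,j,k$, and put
$\sigma=\sum\theta_r^2$. By \eqref{chord},
$$J_{ijk}\ge(2-c\sigma)\sum x_r^2-3c\sum\theta_r^2x_r^2
+2c\Big(\sum\theta_rx_r\Big)^2 .$$
We also have
$$\sigma\sum x_r^2+\Big(\sum\theta_rx_r\Big)^2-2\sum\theta_r^2x_r^2
=\sum_{r<s}(\theta_rx_s+\theta_sx_r)^2\ge0 .$$
Hence $J_{ijk}\ge(2-\frac52c\sigma)\sum x_r^2\ge0.09\sum x_r^2$.

Next fix $k$ and consider $I_k$. For $i\ne k$ we have
$a_{ik}\ge\psi(1.3)>\frac13$. If $b_{ik}<0$, the inequality $\Gamma<1$ for the
pair of angles $\theta_i,\theta_k$ gives $|b_{ik}|<a_{ik}$. So $a_{ik}+b_{ik}>0$
in all cases, and $I_k>0$ if $p=0$ and $q\ne0$. Let $p\ne0$. Minimizing over $q$
gives
$$I_k\ge|p|^2-\sum_{i\ne k}\kappa_ip_i^2,\qquad
\kappa_i=-\frac{2a_{ik}b_{ik}}{a_{ik}+b_{ik}} .$$
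If all $\kappa_i<1$, then $I_k>0$. Suppose that some $\kappa_i\ge1$. Then
$b_{ik}<0$ and
$$\frac1{|b_{ik}|}-\frac1{a_{ik}}=\frac2{\kappa_i}\le2 .$$
So $b_{ik}<-\frac15$, and $\theta_i+\theta_k>1.63$ by \eqref{chord}. If
$\kappa_j>0$ for another index $j$, then $\theta_j+\theta_k>1.57$, and
$$\rho^2\ge\theta_k^2+(1.63-\theta_k)^2+(1.57-\theta_k)^2>1.7,$$
which is impossible. Therefore $I_k\ge|p|^2-\kappa_ip_i^2$.

Put $\beta=\min\{\theta_i,\theta_k\}$ and
$\alpha=\sqrt{\rho^2-\beta^2}\ge\max\{\theta_i,\theta_k\}$. Since $\psi$ decreases
and $\Gamma(\alpha,\beta)<1$,
$$\frac2{\kappa_i}\ge\frac1{|\psi(\alpha+\beta)|}-\frac1{\psi(\alpha-\beta)}
>\frac{2\alpha^2}{\rho^2}.$$
On the other hand, $\n_{e_k}u=0$ says that $\sum_j\theta_jp_j=0$. This implies
$$p_i^2\le\Big(1-\frac{\theta_i^2}{\rho^2}\Big)|p|^2\le\frac{\alpha^2}{\rho^2}|p|^2 .$$
Hence $I_k>0$.
\end{proof}

\begin{pro}\label{exit}
Let $R_*<R_0<\frac\pi2$. There is a smooth map $f:\R^2\to\R^2$, linear outside a
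compact set, with $\rho\le R_0$ everywhere, such that $\rho=R_0$ and
$\partial_t\rho>0$ at the origin.
\end{pro}

\begin{proof}
Where $\Gamma$ is positive, it is strictly increasing in $\alpha$. So there are
$\alpha\ge\beta>0$ with $\alpha^2+\beta^2=R_0^2$ and $\Gamma(\alpha,\beta)>1$. Let
$A=\operatorname{diag}(\tan\alpha,\tan\beta)$. Take $h_{111}=\beta$,
$h_{221}=h_{212}=-\alpha$, $h_{122}=q$, and all other components zero. Then
$\n u=0$ and $Q_u=R_0^2+E_{12}(-\alpha,q)$. If $a_{12}+b_{12}\le0$, this is
unbounded below in $q$. Otherwise its minimum is
$R_0^2+2\alpha^2a_{12}b_{12}/(a_{12}+b_{12})$, which is negative because
$\Gamma>1$. Fix $q$ with $Q_u<0$.

Let $P_2$ be the quadratic map for which the graph of $Ax+P_2$ has this second
fundamental form at $0$. As a function of the matrix, $u$ has a diagonal gradient
$u'(A)$ with positive entries. So, for any $\eta>0$, we can choose a cubic map
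$P_3$ with
$$u(A+DP_2+DP_3)=u(A)-\eta|x|^2+O(|x|^3).$$
For small $\eta$, \eqref{Q} gives $\partial_tu=\Delta u-Q_u>0$ at $0$.

It remains to extend this germ. Let $\chi$ be smooth, equal to $1$ on $[0,2]$ and
to $0$ on $[3,\infty)$. Let $\zeta$ be smooth and nondecreasing, equal to $0$ on
$[0,1]$ and to $1$ on $[2,\infty)$. Put
$$f=Ax+\chi(|x|/\delta)(P_2+P_3)-K\delta\,\zeta(|x|/\delta)\,x .$$
Then $Df=A_1-K\delta Z$, where $Z=D(\zeta x)$ is bounded and positive
semidefinite, and $A_1=A+O(\delta)$ independently of $K$. For $\delta$ small
depending on $K$, the mean value theorem gives
$u(Df)\le u(A_1)-c_0K\delta|Z|$, with $c_0=c_0(A)>0$. For $|x|\le2\delta$ we have
$u(A_1)\le u(A)$. For $|x|\ge2\delta$ we have $Z=I$ and $u(A_1)\le u(A)+C\delta$.
Choosing $K$ large and then $\delta$ small gives $u(Df)\le u(A)$ everywhere.
\end{proof}

\section{Long time existence}

\subsection{Curvature estimates}

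The following estimate is proved by the usual blow-up method, as in \cite{W1},
\cite{CCY}.

\begin{pro}\label{curv}
Let $K$ be a compact set of matrices. Suppose that a smooth function $\phi$
satisfies $Q_\phi\ge\delta|B|^2$ on $K$, with $\delta>0$. Let $f$ be a smooth
solution of \eqref{gmcf} on $\overline B_r\times[0,T]$ with $Df\in K$. Let
$\ell\ge0$ satisfy $\ell|D^2f|+\ell^2|D^3f|\le1$ at $t=0$. Then
$$|D^2f|(x,t)\le\frac{C(K)}{d(x,t)},\qquad d(x,t)=\min\{r-|x|,\ \sqrt t+\ell\}.$$
\end{pro}

\begin{proof}
Otherwise there are solutions $f_k$ for which $A_k=\max d\,|D^2f_k|\to\infty$.
Translate in space and rescale parabolically so that the maximum is attained at
$(0,t_k)$, with $f_k(0,t_k)=0$ and $|D^2f_k|(0,t_k)=1$. Then $|D^2f_k|\le2$ for
$|x|\le A_k/2$ and $\max\{0,t_k-A_k^2/4\}\le t\le t_k$. In this region
$\partial_tf_k$ is bounded, so the coefficients $g^{ij}$ are uniformly H\"older
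continuous and uniformly elliptic. The Schauder estimates apply to each component
of $f_k$.

If $t_k$ is bounded along a subsequence, the rescaled $\ell_k$ tend to infinity.
The initial values then converge in $C^3_{\rm loc}$ to an affine map. By the
maximum principle $f_k$ converges to the same map. The Schauder estimates up to
the initial time give $D^2f_k(0,t_k)\to0$, a contradiction.

So $t_k\to\infty$. After shifting time we obtain a smooth limit $f$ on
$\R^m\times(-\infty,0]$, with $Df\in K$, bounded higher derivatives, $f(0,0)=0$
and $|D^2f|(0,0)=1$. Let $\Phi=(-4\pi t)^{-m/2}e^{|F|^2/4t}$. Huisken's formula
\cite{H}, \cite{EH1} states that
$$\frac d{dt}\int_{M_t}w\,\Phi
=\int_{M_t}\Big(\cL w-w\Big|H-\frac{F^\perp}{2t}\Big|^2\Big)\Phi .$$
Taking $w=1$, we see that $\Theta(t)=\int_{M_t}\Phi$ is nonincreasing. It tends to
$1$ as $t\to0$, and it is bounded because $Df$ is. Taking $w=\phi-\min_K\phi$
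gives $\int_{-\infty}^{-1}\int_{M_t}|B|^2\Phi\,dt<\infty$. Hence
$|s_k|\int_{M_{s_k}}|B|^2\Phi\to0$ for some $s_k\to-\infty$.

The maps $|s_k|^{-1/2}f(|s_k|^{1/2}x,s_k)$ are uniformly Lipschitz. They are
bounded at $x=0$ because $\Theta\ge1$, and their Hessians tend to zero in
$L^2_{\rm loc}$. A subsequence converges in $W^{1,2}_{\rm loc}$ to an affine map.
The Gaussian area of an affine plane is at most $1$, so $\Theta\equiv1$. Thus
$M_t=\sqrt{-t}\,M_{-1}$. Since the curvature stays bounded as $t\to0$, it vanishes
identically. This contradicts $|D^2f|(0,0)=1$.
\end{proof}

\subsection{Proof of the first and the second main theorems}

In Theorem \ref{T1}, take $P_0$ to be the center of the ball, and assume $R_0>0$.
The projection $M\to P_0$ multiplies lengths by at least $\cos R_0$. As in
\cite{X}, completeness makes it a covering map, so $M$ is the graph of a smooth
map $f_0$. Let $\mathcal K$ be $\{\rho\le R_0\}$ in Theorem \ref{T1}, and
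$\{\la_i\la_j\le1,\ i\neq j\}$ in Theorem \ref{T2}. By Propositions \ref{ball} and
\ref{area}, Proposition \ref{curv} applies to every compact subset of
$\mathcal K$.

\smallskip
\emph{Periodic data.} Suppose first that $f_0$ is smooth and periodic, and that
$Df_0$ lies in the interior of $\mathcal K$. Then \eqref{gmcf} has a unique
periodic solution for a short time. The maximum principle, applied to $\phi$ or to
$u_0$, keeps $Df$ in a fixed compact subset of the interior of $\mathcal K$.
Proposition \ref{curv} and the Schauder estimates bound all higher derivatives. So
the solution exists for all time.

\smallskip
\emph{Local estimates.} Fix $(x_0,t_0)$ and put $X_0=(x_0,f(x_0,t_0))$. The
function $|F-X_0|^2+2mt$ is proper and is annihilated by $\cL$. The minimum
principle gives
\begin{equation}\label{height}
\operatorname{dist}(X_0,M_0)\le\sqrt{2mt_0}.
\end{equation}
In the case of Theorem \ref{T2}, \eqref{logv} gives $\cL v^{-1/m}\ge0$. As in
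\cite{EH2}, we compare $v^{-1/m}$ with a multiple of $r^2-|F-X_0|^2-2mt$. For
$r^2>2mt_0$ we obtain
\begin{equation}\label{grad}
v(x_0,t_0)\le\Big(1-\frac{2mt_0}{r^2}\Big)^{-m}\sup_{B_r(x_0)}v(\cdot,0).
\end{equation}
In the case of Theorem \ref{T1} we have simply $\la_i\le\tan R_0$.

\smallskip
\emph{General data.} Let $\varphi_k:\R\to\R$ be smooth and periodic, with
$|\varphi_k'|\le1$ and $\varphi_k(s)=s$ on $[-k,k]$. Put
$$f_{0,k}(x)=\Big(1-\frac1k\Big)f_0\big(\varphi_k(x_1),\dots,\varphi_k(x_m)\big).$$
Composition with a contraction does not increase any of the ordered singular
values. So $Df_{0,k}$ lies in a compact subset of the interior of $\mathcal K$. If
$f_0$ is only $C^1$, we mollify $f_{0,k}$ slightly, keeping this property and the
convergence $f_{0,k}\to f_0$ in $C^1_{\rm loc}$.

The corresponding solutions $f_k$ and their gradients are locally uniformly
bounded, by \eqref{height} and \eqref{grad}. By \eqref{height},
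$|f_k(x,t)-f_{0,k}(x)|\le C\sqrt t$ locally. Proposition \ref{curv} and the
Schauder estimates bound all derivatives locally for $t>0$, and up to $t=0$ if
$f_0$ is smooth. A subsequence converges to the required solution, and
$Df\in\mathcal K$.

If $Df_0$ is bounded, then so is $Df$, by \eqref{grad} or by $\rho\le R_0$.
Proposition \ref{curv} with $\ell=0$ and $r\to\infty$ then gives $|B|^2\le C/t$.
This proves Theorem \ref{T2}. In Theorem \ref{T1}, the projection of $H$ to $P_0$
is a smooth vector field bounded by $C/\sqrt t$. Its flow exists for all time and
turns the graphs into a solution of \eqref{mcf}. The last assertion of Theorem
\ref{T1} follows from Proposition \ref{exit}, after adding trivial variables and
components. \qed

\section{Twisted graphs}

It suffices to prove Theorem \ref{T3} for $m=n=2$. Write $\R^4=\C_x\times\C_y$ and
put $a=\Lambda^{-1/2}<1$. Call $G_0:\C\to\C$ \emph{admissible} if it is a smooth
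diffeomorphism with Jacobian $a^2$ and equals $ay$ outside a compact set. The
surface $\{x=G_0(y)\}$ is then the graph over the $x$-plane of $f_0=G_0^{-1}$,
which has Jacobian $\Lambda$.

We apply Theorem \ref{T2} over the $y$-plane. It gives a flow
$M_t=\{x=G(y,t)\}$ for all time, with $|\det DG|\le1$. Its curvature is bounded,
by Proposition \ref{curv} with $\ell>0$, so each $G(\cdot,t)$ is proper. If $M_t$
has no tangent vector parallel to the $y$-plane, then $G(\cdot,t)$ is a proper
local diffeomorphism, hence a diffeomorphism. We will choose $G_0$ so that this
fails at some time.

\subsection{Main estimate}

Fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to
$1$ on $[1,\infty)$. For a positive integer $N$ put
$$\Phi_{R,\ep,N}(y)=y\exp\Big(2\pi iN\chi\Big(\frac{|y|^2-R^2}\ep\Big)\Big).$$
This map preserves area, and it is the identity outside the \emph{twisted annulus}
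$R^2\le|y|^2\le R^2+\ep$.

\begin{lem}\label{squeeze}
Let $R\ge1$, $0<\ep<a^2/10$ and $T=\frac12a^2R^2-3\ep$. Let $\Psi$ be an area
preserving diffeomorphism of $\{|y|\le R\}$ which is the identity near the
boundary. There is $N_0=N_0(a,R,\ep,\Psi)$ with the following property. Suppose
that $N\ge N_0$ and that $G_0$ is admissible, with
$$G_0=a\Psi\ \text{ for }|y|\le R,\qquad
G_0=a\Phi_{R,\ep,N}\ \text{ for }R^2\le|y|^2\le R^2+12\ep .$$
If $G(\cdot,T)$ is a diffeomorphism, then
$$|G(y,T)|^2\le10\ep\qquad\text{for }|y|^2\le(1-a^2)R^2 .$$
\end{lem}

\begin{proof}
Below, $0\le t\le T$, and $C$ depends only on $a,R,\ep,\Psi$. In particular $C$
does not depend on $N$ or on the values of $G_0$ for $|y|^2>R^2+12\ep$. Put
$$\xi=|x|^2+2t-a^2R^2,\qquad\eta=|y|^2+2t-R^2,\qquad\zeta=(12\ep-\xi-\eta)_+ ,$$
and $\cN_j=\{|\xi|\le j\ep,\ |\eta|\le j\ep\}$. On $\cN_5$ we have $|x|^2\ge\ep$,
$|y|^2\ge\ep$ and $\zeta\ge2\ep$. On $\{\zeta>0\}$ we have $|F|\le C$. Since $G_0$
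is a diffeomorphism, $M_0\cap\{\zeta>0\}$ lies in $\{|y|^2<R^2+12\ep\}$. Its area
is at most $CN$, and the part outside the twisted annulus has area at most $C$.

\smallskip
\emph{Step 1. Area estimates.} Let $\la_i$ and $v$ now refer to $DG$. Since
$|\n x|^2=\sum\la_i^2/(1+\la_i^2)=2-|\n y|^2$, we have
$$\cL\xi=e,\qquad\cL\eta=-e,\qquad e=2(1-\la_1^2\la_2^2)v^{-2}.$$
The area element is $v\,dy$ and $0\le ev\le2$. Hence
$\int_{M_t\cap\{\zeta>0\}}e\le C$. For a compactly supported $C^2$ function $w$,
$$\frac d{dt}\int_{M_t}w=\int_{M_t}(\cL w-|H|^2w).$$
Since $\cL\zeta^3=-6\zeta|\n\zeta|^2\le0$, the choice $w=\zeta^3$ gives
\begin{equation}\label{H2}
\int_0^T\!\!\int_{M_t\cap\cN_5}|H|^2\,dt\le CN .
\end{equation}
Next let $\phi=(|\xi|-\ep)_+^3+(|\eta|-\ep)_+^3$, which is convex in $(\xi,\eta)$.
On $\{\zeta>0\}$ we have $\cL\phi\le Ce$ and $|\n\phi|^2\le C\phi$. Therefore
$$\cL(\phi\zeta^3)=\zeta^3\cL\phi-6\phi\zeta|\n\zeta|^2
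-6\zeta^2\langle\n\phi,\n\zeta\rangle\le C\zeta^3(e+\phi).$$
At $t=0$, $\phi$ vanishes on the twisted annulus, so $\int_{M_0}\phi\zeta^3\le C$.
Gronwall's inequality gives $\int_{M_t}\phi\zeta^3\le C$, and hence
\begin{equation}\label{bad}
\operatorname{Area}\big(M_t\cap(\cN_5\setminus\cN_2)\big)\le C .
\end{equation}

\smallskip
\emph{Step 2. The twist persists.} Let $\beta$ be smooth, equal to $1$ on
$[-2\ep,2\ep]$ and supported in $(-3\ep,3\ep)$. With $\vt_x=\arg x$ and
$\vt_y=\arg y$, put
$$\omega=\beta(\xi)\beta(\eta)\,d\vt_x\wedge d\vt_y,\qquad I(t)=\int_{M_t}\omega .$$
On the twisted annulus $\vt_x=\vt_y+2\pi N\chi$ at $t=0$. So
$|I(0)|\ge4\pi^2N-C$. We have $I'=\int_{M_t}(\partial_t\omega+\iota_Hd\omega)$,
where $\partial_t\omega$ and $d\omega$ are bounded and vanish outside
$\cN_3\setminus\cN_2$. By \eqref{H2}, \eqref{bad} and the Cauchy--Schwarz
inequality,
\begin{equation}\label{twist}
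|I(T)|\ge4\pi^2N-C\sqrt N .
\end{equation}

\smallskip
\emph{Step 3. Cutting the annulus.} Identify $M_T$ with the $y$-plane. Suppose
that the conclusion fails at $y_0$. Then $\eta(y_0)\le-6\ep$ and $\xi(y_0)>4\ep$.
By \eqref{bad} and the coarea formula there is $s\in(3\ep,4\ep)$ such that
$\{\xi=s\}\cap\cN_5$ has length at most $C$. Since $G(\cdot,T)$ is a
diffeomorphism, $D=\{\xi<s\}$ is a smooth Jordan domain, and
$y_0\notin\overline D$.

Take the ray from $y_0$ pointing away from the origin. If it meets $\overline D$,
replace its part between the first and the last point of $\overline D$ by an arc
of $\partial D$. We obtain a simple path from $y_0$ to infinity in $\{\xi\ge s\}$.
It contains an arc of length at most $C$ which lies in the round annulus
$\{|\eta|\le3\ep\}$ and joins its two boundary circles.

On the annulus cut along this arc, $\vt_y$ has a branch with $|\vt_y|\le C$. The
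function $\beta(\xi)\beta(\eta)$ vanishes near the arc and near the boundary
circles. Stokes' theorem and \eqref{bad} give
$$|I(T)|=\Big|\int_{M_T}\vt_y\,d\big(\beta(\xi)\beta(\eta)\big)\wedge d\vt_x\Big|
\le C .$$
For large $N$ this contradicts \eqref{twist}.
\end{proof}

\subsection{Proof of the third main theorem}

Let $\tau>0$ be small, and put $\ep=\tau^6$, $R=1+2\tau$ and $c=\sqrt{1-a^2}$.
Define
$$\Psi(y)=\tau+\Phi_{1,\ep,N_1}(y-\tau),\qquad G_0=a\,\Phi_{R,\ep,N_2}\circ\Psi .$$
The disc $\{|y-\tau|^2\le1+12\ep\}$ lies in $\{|y|<R\}$, and $G_0$ is admissible.
Choose $N_1$ by Lemma \ref{squeeze} for the inner annulus, with the origin moved
to $(x,y)=(a\tau,\tau)$. This choice does not depend on $N_2$. Then choose $N_2$
by Lemma \ref{squeeze} for the outer annulus.

Put $T_1=\frac12a^2-3\ep$ and $T_2=\frac12a^2R^2-3\ep$, so that
$0<T_2-T_1\le4\tau$. Suppose that $G(\cdot,T_1)$ and $G(\cdot,T_2)$ are both
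diffeomorphisms. Then
\begin{equation}\label{two}
|G(y,T_1)-a\tau|\le\sqrt{10\ep}\quad\text{for }|y-\tau|\le c,
\qquad|G(\tau,T_2)|\le\sqrt{10\ep}.
\end{equation}
Since $|G_0(y)|\le|y|+1$, \eqref{height} gives $|G-a\tau|\le C_0$ for
$|y-\tau|\le c$ and $t\le T_2$, with an absolute constant $C_0$. As
$0<(g^{ij})\le I$, the function
$$\sqrt{10\ep}+C_0c^{-4}\big(|y-\tau|^2+8(t-T_1)\big)^2$$
is a supersolution of $\partial_t-g^{ij}\partial_i\partial_j$ for $t\ge T_1$. It
dominates $\operatorname{Re}(a\tau-G)$ on the parabolic boundary of
$\{|y-\tau|\le c\}\times[T_1,T_2]$, and therefore also at $(\tau,T_2)$. With
\eqref{two} this gives
$$a\tau\le2\sqrt{10}\,\tau^3+C_0c^{-4}(32\tau)^2,$$
which is false for small $\tau$. So $M_t$ has a tangent vector parallel to the
$y$-plane at $t=T_1$ or at $t=T_2$. \qed

\section{A singularity with Gauss image of radius less than $\pi/2$}

It suffices to prove Theorem \ref{T4} for $m=2$ and $n=3$. Write
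$\R^5=\C_x\times\C_y\times\R_z$.

\subsection{The initial surface}

Fix a smooth function $W_0$ with $0\le W_0\le e^{-z}$, equal to $0$ for $z\le-1$
and to $e^{-z}$ for $z\ge0$. Fix a smooth nondecreasing function $\varphi$, equal
to $0$ on $(-\infty,0]$ and to $s^2$ for $s\ge1$. For a large parameter $Z$, let
$\tau_0$ be a smooth function with
$$\tau_0'>0,\qquad\tau_0'\ge\tfrac23W_0^2,\qquad
\tau_0=-\tfrac13e^{-2z}+\varphi(z-Z)\quad\text{for }z\ge0 .$$
On $(-\infty,0]$ we take $\tau_0$ independent of $Z$, with $\tau_0'=1$ for
$z\le-1$. The parameter $\ep>0$ will be chosen after $Z$, and $o(1)$ refers to
$\ep\to0$. Let
$$M_0=\big\{(re^{i\vt},we^{i\vt},z):\ r\ge0,\ r^2=1+\ep\tau_0(z),\
w=\sqrt\ep\,W_0(z)\big\}.$$
This is a smooth entire graph over the $x$-plane. Its derivatives of every
positive order are bounded.

On the compact part $z\le-1$, one Jordan angle vanishes, so $\rho<\frac\pi2$. For
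$z\ge-1$ the angles are given by
$$\cot\theta_1=\frac{r'}{\sqrt{1+w'^2}},\qquad\tan\theta_2=\frac wr .$$
Here $r'$ and $w'$ are $O(\sqrt\ep)$, and $r\ge1-O(\ep)$, uniformly in $z$. So
$\frac\pi2-\theta_1=(1+o(1))r'$. Also $w^2\le\frac32\ep\tau_0'=3rr'$, which gives
$\theta_2^2\le(3+o(1))r'$. Hence
$$\rho^2\le\frac{\pi^2}4-\big(\pi-3-o(1)\big)r' .$$
Since $r'>0$, and $r'\to\sqrt\ep$ as $z\to\infty$, we conclude that
$\sup_{M_0}\rho<\frac\pi2$ for small $\ep$.

\subsection{Proof of the fourth main theorem}

Suppose that \eqref{mcf} has a solution with bounded curvature for $0\le t\le1$.
By uniqueness it keeps the rotational symmetry and the symmetry under complex
conjugation. So it has the form $(re^{i\vt},we^{i\vt},z)$ with $r,w,z$ real. The
function $\varrho^2=r^2+w^2$ vanishes exactly at the point of $M$ fixed by the
rotations, which we call the tip. Since $F-F_0$ is bounded, $r$ and $z$ tend to
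$+\infty$ at infinity, and $w$ is bounded. From $\cL F=0$ we get
\begin{equation}\label{eqs}
\begin{gathered}
\cL z=0,\qquad\cL\varrho^2=-2(2-|\n z|^2)\le-2,\\
\cL w=-\frac w{\varrho^2},\qquad\cL r^2=-2+\frac{2w^2}{\varrho^2}-2|\n r|^2,
\end{gathered}
\end{equation}
the last two away from the tip.

To absorb the term $|\n r|^2$ we modify $r^2$. Put $\kappa=\ep^{3/2}$, and define
$\sigma(U)$ by $\sigma(0)=0$ and $\sigma'=(U+\kappa)/(U+8\kappa)$. Then
$\sigma(U)\le U$, and $\sigma(U)=U-o(\ep)$ for $0\le U\le2$. Let
$Y=\sigma(r^2)+2t$. We claim that
\begin{equation}\label{Y}
\cL Y\ge\frac{2\sigma'w^2}{\varrho^2}\qquad\text{wherever }|\n Y|^2\le\frac\kappa4,
\end{equation}
the right side being read as $0$ at the tip.

At the tip, $\cL Y=2-\frac14|\n x|^2>0$. Elsewhere, with $U=r^2$, we use
\eqref{eqs} and $U\sigma''\le\sigma'$ to get
$$\cL Y\ge\frac{2\sigma'w^2}{\varrho^2}+2\big(1-\sigma'-3\sigma'|\n r|^2\big).$$
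If $\sigma'\le\frac14$, the bracket is nonnegative because $|\n r|\le1$. If
$\sigma'>\frac14$, then $U>\frac43\kappa$ and $1-\sigma'\ge\kappa/U$. In this case
$4\sigma'^2U|\n r|^2\le\kappa/4$ gives $3\sigma'|\n r|^2\le3\kappa/(4U)$. This
proves \eqref{Y}.

The constants $C_1,C_2,K,z_1,\eta$ below do not depend on $Z$ or $\ep$.

\smallskip
\emph{Step 1. A rough lower bound.} Let $\tau_1=-\log(1+e^{-z})-C_1-t$, with $C_1$
so large that $\tau_0\ge\tau_1+1$ at $t=0$. We claim that $Y>1+\ep\tau_1$. This
holds at $t=0$ and outside a compact set. At a first point of equality we would
have $|\n Y|\le\ep$ and $\cL Y\le\ep\cL\tau_1\le-\frac34\ep$, contrary to
\eqref{Y}. In particular,
\begin{equation}\label{rough}
r^2\ge1-2t-C_2\ep\qquad\text{where }z\ge0 .
\end{equation}

\smallskip
\emph{Step 2. A lower bound for $w$.} Put $W=e^{-z}-e^{-2z+4t}$. Since
$|\n z|\le1$, we have $\cL W\le0$. We claim that for $t\le\frac25$,
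\begin{equation}\label{w}
w\ge0,\qquad w\ge\underline w:=\sqrt\ep\,\sqrt{1-2t-C_2\ep}\;W .
\end{equation}
Both inequalities hold at $t=0$. Where $w<0$ we have $\cL w>0$. Where
$0\le w<\underline w$ we have $z>0$, and \eqref{rough} gives
$$\cL\underline w\le-\frac{\underline w}{1-2t-C_2\ep}<-\frac w{\varrho^2}=\cL w .$$
Neither case occurs at the tip. So \eqref{w} follows from the minimum principle,
after adding an arbitrarily small multiple of the proper function $|F|^2+4t$.

\smallskip
\emph{Step 3. A bulge forms.} On $[0,\frac25]$ let $b$ solve
$$b'=\tfrac95+4\min\{b,0\},\qquad b(0)=-\tfrac13 .$$
It changes sign at $t=\frac14\log\frac{27}7<\frac25$. Extend it to later times by
the constant $b_*=b(\frac25)>0$. Choose $K\ge18$ so large that
$b(t)e^{-2z}-Ke^{-3z+10t}<\tau_1$ for $z\le0$ and $0\le t\le1$. Then choose $z_1>0$
so large that
$$6\eta:=b_*e^{-2z_1}-Ke^{-3z_1+10}>0 .$$
We claim that
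\begin{equation}\label{bulge}
Y>1+\ep\tau_2,\qquad\tau_2=b(t)e^{-2z}-Ke^{-3z+10t}-\eta(1+t).
\end{equation}
This holds at $t=0$, outside a compact set, and, by Step 1, where $z\le0$. At a
first point of equality we have $z>0$ and $|\n Y|=O(\ep)$, so \eqref{Y} applies,
and $\cL Y\le\ep\cL\tau_2$. If $t>\frac25$, then $\cL\tau_2\le-\eta$, a
contradiction. If $t\le\frac25$, then
$$\cL\tau_2\le\tfrac95e^{-2z}-Ke^{-3z}-\eta .$$
At such a point $r^2=1-2t+O(\ep)$ and $\sigma'=1-o(1)$. Thus \eqref{Y} and
\eqref{w} give
$$\cL Y\ge\tfrac95\ep W_+^2\ge\tfrac95\ep\big(e^{-2z}-10e^{-3z}\big),$$
again a contradiction. This proves \eqref{bulge}.

Put $t_1=\frac12+\ep\eta$. For $\frac25\le t\le1$ we have $\tau_2(z_1,t)\ge4\eta$.
By \eqref{rough} and \eqref{bulge}, $r\ne0$ on $\{z=z_1\}$ for all $t\le t_1$. The
tip starts at a negative height, so it stays in $\{z<z_1\}$ up to time $t_1$. By
connectedness, $z$ takes every value greater than $z_1$ on $M_{t_1}$.

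\smallskip
\emph{Step 4. A neck closes.} We have
$$\varrho^2+2t\le1+\ep\big(e^{-2z+4t}+e^{z-Z+t}\big).$$
Indeed, this holds at $t=0$ and outside a compact set. The left side is a
subsolution by \eqref{eqs}, and the right side is a supersolution. Fix $Z>2z_1$ so
large that $e^{4-Z}+e^{1-Z/2}<\eta$, and then take $\ep$ small enough for all the
steps above. By Step 3, $M_{t_1}$ has a point with $z=Z/2$. At this point
$$\varrho^2\le1-2t_1+\ep\eta=-\ep\eta<0,$$
which is absurd. Hence the curvature becomes unbounded no later than $t=1$. \qed

\end{document}
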